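# Periodic measures and imaginary eigenvalues: a short proof of the Feng–Zhao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Zhao proved that a PS-ergodic periodic measure of a Markov semigroup is ergodic. They also proved that a PS-mixing one has a positive least period exactly when the imaginary eigenvalues of the generator are simple and form an infinite arithmetic progression through 0. We give a short proof based on the Riesz representation theorem and the uniqueness of Fourier coefficients. The proof also determines the spacing, previously known only up to an integer factor: it is $2\pi$ divided by the least period. A further assertion of Feng and Zhao, that such a spectrum forces PS-ergodicity, is false as stated. We give a counterexample and a necessary and sufficient extra hypothesis.

## 1. The theorem

### Setting

Let $(P_t)_{t\ge0}$ be a stochastically continuous Markov semigroup on a Polish space $\mathbb X$. Then $t\mapsto P_tg(x)$ is right-continuous for bounded continuous $g$, so the kernels are jointly Borel in $(t,x)$. We write $\nu(f)=\int f\,d\nu$.

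A *periodic measure* of period $\tau>0$ is a family $\rho=(\rho_s)_{s\in\mathbb R}$ of probability measures with
$$\rho_sP_t=\rho_{s+t},\qquad \rho_{s+\tau}=\rho_s .$$
Its *mean* $\mu=\frac1\tau\int_0^\tau\rho_s\,ds$ is invariant. A Borel set is $\mu$-null if and only if it is $\rho_s$-null for almost every $s$.

On $H=L^2(\mu;\mathbb C)$ the operators $P_t$ form a strongly continuous contraction semigroup, with generator $\mathcal L$. For real $\lambda$ put
$$E_\lambda=\ker(\mathcal L-i\lambda)=\{f\in H:\ P_tf=e^{i\lambda t}f\text{ for all }t\ge0\}.$$
The eigenvalue $i\lambda$ is *simple* if $\dim E_\lambda=1$. Put
$$\Sigma=\{\lambda\in\mathbb R:E_\lambda\ne0\},\qquad \Gamma=\tfrac{2\pi}{\tau}\mathbb Z .$$

Following [FZ], $\rho$ is *PS-ergodic* (*PS-mixing*) if every $\rho_s$ is ergodic (mixing) for $P_\tau$. We use these notions in the following standard forms.

- Ergodicity of $\rho_s$ means that every $f\in L^2(\rho_s)$ with $P_\tau f=f$ is constant. Equivalently, this holds for indicator functions.
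- Mixing of $\rho_s$, weak or strong, implies that every $f\in L^2(\rho_s)$ with $P_\tau f=zf$ and $|z|=1$ is constant. Indeed, $\rho_s(\bar f\,P_\tau^nf)$ has modulus $\rho_s(|f|^2)$ and tends to $|\rho_s(f)|^2$ along a subsequence, so $f$ has variance zero.

**Theorem 1.** *Let $\rho$ be PS-ergodic. Then $\rho$ is either constant in $s$ or has a least period $p=\tau/k$, with $k\ge1$ an integer. Put $\omega=0$ in the first case and $\omega=2\pi/p$ in the second.*

**(a)** *The measure $\mu$ is ergodic: $E_0=\mathbb C1$, and $\frac1T\int_0^TP_tg\,dt\to\mu(g)$ in $H$ as $T\to\infty$, for every $g\in H$.*

**(b)** *We have $\Sigma\cap\Gamma=\omega\mathbb Z$. For $\lambda\in\omega\mathbb Z$, the space $E_\lambda$ is spanned by a single function $e_\lambda$, which satisfies*
$$e_\lambda=e^{i\lambda s}\quad\rho_s\text{-a.e., for almost every }s\in\mathbb R.\tag{$\star$}$$

**(c)** *If $\rho$ is PS-mixing, then $\Sigma=\omega\mathbb Z$.*

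**(d)** *The function $e_\omega$ has a Borel version whose level sets $L_s=\{e_\omega=e^{i\omega s}\}$ are Poincaré sections carrying $\rho$. That is, for every $s\in\mathbb R$, $t\ge0$ and $x\in L_s$,*
$$L_{s+\tau}=L_s,\qquad \rho_s(L_s)=1,\qquad P_t(x,L_{s+t})=1 .$$
*If $\omega\neq0$, the sets $L_s$, $0\le s<p$, are pairwise disjoint.*

### Previous results

The main results of Feng and Zhao [FZ] are their ergodicity theorem (Theorem 4.6) and their spectral classification (Theorem 5.3, restated in Corollary 5.4 and Theorem 5.5). We use the numbering of the latest arXiv version. The ergodicity theorem gives (a), and mutual singularity of the $\rho_s$ within one least period. The classification gives (c) and simplicity, but with $l\omega\mathbb Z$ in place of $\omega\mathbb Z$ for an unspecified integer $l\ge1$.

Their proof of (a) applies the discrete mean ergodic theorem on each section, integrates over sections, and invokes an ergodicity criterion. For the spectrum, they pass to the stationary flow on path space and show that it is not weakly mixing. They obtain a nonzero eigenvalue from the Koopman–von Neumann theorem and transfer it back to $\mathcal L$ using [DZ]. This does not say which eigenvalue has been found, which is why $l$ remains.

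I know of no other proof of the classification. Feng, Qu and Zhao [FQZ] quote it and characterise PS-ergodicity through random periodic paths. They also prove an analogue of (a) for skew products by considering invariant sets.

It is classical that the peripheral eigenvalues of an ergodic Markov semigroup are simple and form a group; see [BGKS, D] for results of this kind. That theory does not relate the group to the period of $\rho$, and we do not invoke it.

### What is new

The simplification rests on one observation: *the Fourier coefficients of $s\mapsto\rho_s$ are themselves eigenfunctions*. So no theorem on the existence of eigenfunctions is needed. The proof of Theorem 1, which is all of Section 2, uses no ergodic theorem, no spectral theorem, no Koopman–von Neumann theorem and no path space. From [FZ] we keep the idea that eigenfunctions are constant on sections, and the description of sections as level sets.

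The proof also gives more:

- It shows that $l=1$.
- It produces the eigenvalues $i\omega\mathbb Z$ under PS-ergodicity alone.
- It constructs disjoint sections with no exceptional points or times.

Section 3 translates Theorem 1 into the wording of [FZ].

Two assertions in [FZ] cannot be proved as written. Disjointness of the sections fails if "section" means topological support, and (d) is the correct form. Their Theorem 5.6, which derives PS-ergodicity from the spectrum alone, needs an extra hypothesis. Section 4 gives the counterexamples and the sharp correction. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

We use two elementary facts. Inner products are linear in the first variable.

The first is the classical observation of Riesz and Sz.-Nagy on contractions:
$$\langle P_th,h\rangle=e^{i\lambda t}\|h\|^2\ \text{ for all }t\ge0\quad\Longrightarrow\quad h\in E_\lambda.\tag{1}$$
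Indeed, the hypothesis gives $\|P_th-e^{i\lambda t}h\|^2=\|P_th\|^2-\|h\|^2\le0$.

The second holds for any periodic measure $\rho$ with mean $\mu$. If $f\in E_\lambda$, there is a constant $c$ with
$$\rho_s(f)=c\,e^{i\lambda s}\quad\text{for a.e. }s.\tag{2}$$
Indeed, for each $t\geq 0$ we have $\rho_{s+t}(f)=\rho_s(P_tf)=e^{i\lambda t}\rho_s(f)$ for a.e. $s$. So the locally integrable function $e^{-i\lambda s}\rho_s(f)$ is translation invariant, and hence a.e. constant.

**Lemma 2 (eigenfunctions determine a periodic measure).** *Let $\rho,\rho'$ be $\tau$-periodic measures with the same mean $\mu$. Suppose that for each $\lambda\in\Gamma$ and $f\in E_\lambda$ we have $\rho_s(f)=\rho'_s(f)$ for a.e. $s$. Then $\rho=\rho'$.*

*Proof.* Fix $\lambda\in\Gamma$ and consider the Fourier coefficient
$$\ell(g)=\frac1\tau\int_0^\tau e^{-i\lambda s}\big(\rho_s(g)-\rho'_s(g)\big)\,ds,\qquad g\in H.$$
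Since $|\ell(g)|\le2\mu(|g|)\le 2\|g\|$, we have $\ell=\langle\cdot,h\rangle$ for some $h\in H$. Shifting the variable $s$ gives $\ell(P_tg)=e^{i\lambda t}\ell(g)$. Taking $g=h$ and using (1), we get $h\in E_\lambda$. The hypothesis now gives $\|h\|^2=\ell(h)=0$.

So for each Borel set $B$, all Fourier coefficients of $s\mapsto\rho_s(B)-\rho'_s(B)$ vanish, and this function is zero a.e. Letting $B$ range over a countable generating algebra, we find one $s$ with $\rho_s=\rho'_s$. Applying $P_t$ and using periodicity gives equality for all $s$. ∎

**Step 1: the form of the eigenfunctions.** Let $0\ne f\in E_\lambda$, and assume that $\lambda\in\Gamma$ or that $\rho$ is PS-mixing. For a.e. $s$ we have $f\in L^2(\rho_s)$ and $P_\tau f=e^{i\lambda\tau}f$ $\rho_s$-a.e. Hence $f$ is $\rho_s$-a.e. constant. By (2) the constant is $ce^{i\lambda s}$, and $c\ne0$ because $f\neq0$.

Thus $f/c$ satisfies $(\star)$. Since $(\star)$ determines a function $\mu$-a.e., $\dim E_\lambda=1$. Since $\rho_{s+\tau}=\rho_s$, $(\star)$ also forces $\lambda\in\Gamma$. So $\Sigma\subset\Gamma$ in the PS-mixing case, and (c) will follow from (b).

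Conversely, any Borel function $e_\lambda$ satisfying $(\star)$ lies in $E_\lambda$. For given $t$ and a.e. $s$, the measure $\rho_sP_t=\rho_{s+t}$ is carried by $\{e_\lambda=e^{i\lambda(s+t)}\}$, so
$$P_te_\lambda=e^{i\lambda(s+t)}=e^{i\lambda t}e_\lambda\qquad\rho_s\text{-a.e.}$$

For $\lambda,\lambda'\in\Sigma\cap\Gamma$, the product $e_\lambda\overline{e_{\lambda'}}$ satisfies $(\star)$ with frequency $\lambda-\lambda'$. Also $0\in\Sigma$. Hence $\Sigma\cap\Gamma$ is a subgroup of $\Gamma$:
$$\Sigma\cap\Gamma=\tfrac{2\pi k}{\tau}\mathbb Z\qquad\text{for some integer }k\ge0 .$$

**Step 2: the periods.** Let $q\in\mathbb R$. For $\lambda\in\Sigma\cap\Gamma$ and a.e. $s$,
$$\rho_s(e_\lambda)=e^{i\lambda s},\qquad \rho_{s+q}(e_\lambda)=e^{i\lambda q}e^{i\lambda s}.$$
Apply Lemma 2 with $\rho'_s=\rho_{s+q}$. We see that $q$ is a period of $\rho$ if and only if $e^{i\lambda q}=1$ for all $\lambda\in\Sigma\cap\Gamma$, that is, if and only if $kq\in\tau\mathbb Z$.

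So $\rho$ is constant if $k=0$, and has least period $\tau/k$ otherwise. In both cases $\omega=2\pi k/\tau$. This proves (b) and (c).

**Step 3: ergodicity.** The case $\lambda=0$ of Step 1 says that $E_0=\mathbb C1$. Convergence of the averages follows by Riesz's usual argument. If $h$ is orthogonal to all the functions $g-P_ug$, with $g\in H$ and $u\ge0$, then $h\in E_0$ by (1). So these functions and the constants span a dense subspace of $H$.

The averaging operators $\frac1T\int_0^TP_t\,dt$ are contractions and fix the constants. They send $g-P_ug$, which has mean zero, to a function of norm at most $2u\|g\|/T$. This proves (a).

**Step 4: the sections.** Take a Borel version $\varphi$ of $e_\omega$ with $|\varphi|\le1$ everywhere, and set
$$\psi(x)=\int_0^\infty e^{-i\omega u}P_u\varphi(x)\,e^{-u}du,\qquad L_s=\{\psi=e^{i\omega s}\}.$$
Then $\psi$ is Borel and $|\psi|\le1$. We use the following fact three times: on a probability space, a function of modulus at most 1 whose mean has modulus 1 equals its mean a.e.

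By $(\star)$ and Fubini's theorem, $\rho_s(\psi)=e^{i\omega s}$ for *every* $s$. Hence $\rho_s(L_s)=1$, and $\psi$ is a version of $e_\omega$.

If $x\in L_s$, then $P_u\varphi(x)=e^{i\omega(s+u)}$ for a.e. $u\geq 0$. Therefore
$$P_t\psi(x)=\int_0^\infty e^{-i\omega u}P_{t+u}\varphi(x)\,e^{-u}du=e^{i\omega(s+t)},$$
and so $P_t(x,L_{s+t})=1$. Periodicity and disjointness hold because the $L_s$ are level sets. This proves (d). ∎

## 3. The statements of Feng and Zhao

Some conclusions in [FZ] are phrased on path space. Let $(X_t)_{t\in\mathbb R}$ be the canonical stationary Markov process with marginal $\mu$. Let $U_t=e^{it\mathcal A}$ be the shift group on its $L^2$ space, so that $U_tf(X_0)=f(X_t)$. The translation uses a standard fact [DZ, §3.2], which [FZ] quotes. We include a proof for completeness.

**Lemma 3.** *The map $f\mapsto f(X_0)$ is an isometry of $E_\lambda$ onto $\{\xi:U_t\xi=e^{i\lambda t}\xi\text{ for all }t\}$.*

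*Proof.* If $f\in E_\lambda$ and $t\ge0$, then
$$\mathbb E|f(X_t)-e^{i\lambda t}f(X_0)|^2=2\|f\|^2-2\operatorname{Re}\big(e^{-i\lambda t}\langle P_tf,f\rangle\big)=0 .$$
The group property gives the eigenvalue equation for $t<0$.

Conversely, let $U_t\xi=e^{i\lambda t}\xi$ for all $t$. Choose $\eta$ depending on finitely many coordinates with $\|\xi-\eta\|<\varepsilon$. Each $e^{-i\lambda t}U_t\eta$ is within $\varepsilon$ of $\xi$. It depends only on positive times when $t$ is large, and only on negative times when $-t$ is large. So, up to null sets, $\xi$ is measurable with respect to both the future and the past. The Markov property gives
$$\xi=\mathbb E[\xi\mid X_u,\ u\le0]=\mathbb E[\xi\mid X_0]=f(X_0)$$
for some $f\in H$. Finally, $P_tf(X_0)=\mathbb E[U_t\xi\mid X_0]=e^{i\lambda t}f(X_0)$. ∎

**Theorem 4.6 of [FZ].** Let $\rho$ be PS-ergodic. By (a) and Lemma 3, the shift on path space is ergodic. Taking $g=1_B$ and $T=N\tau$ in (a) gives their "Condition A":
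$$\int_{\mathbb X}\Big|\int_0^\tau\Big(\frac1N\sum_{j=0}^{N-1}P_{s+j\tau}(x,B)-\rho_s(B)\Big)ds\Big|\,\mu(dx)\longrightarrow0 .$$
Since $E_0=\mathbb C1$, an invariant set of positive measure has full measure. It therefore equals the union of the sections up to a null set. Disjointness of the sections is (d).

**Theorem 5.3, Corollary 5.4 and Theorem 5.5 of [FZ].** Let $\rho$ be PS-mixing. An *angle variable* of frequency $\lambda$ is a random variable $\alpha$ with values in $[0,2\pi)$ such that $U_t\alpha=\alpha+\lambda t \pmod{2\pi}$ for all $t$. Equivalently, $U_te^{i\alpha}=e^{i\lambda t}e^{i\alpha}$. Theorem 1 and Lemma 3 give the following.

- The angle variables are exactly $\arg e_\lambda(X_0)+\text{const}\pmod{2\pi}$, with $\lambda\in\omega\mathbb Z$. Such a variable is constant if and only if $\lambda=0$.
- The eigenvalues of $\mathcal A$ are exactly $\omega\mathbb Z$, and all are simple.
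- The imaginary eigenvalues of $\mathcal L$ are exactly $i\omega\mathbb Z$, and all are simple.

Here $\omega=2\pi k/\tau$. Cases (i), (ii) and (iii) of their Theorem 5.3 are $k=1$, $k\ge2$ and $k=0$. The three items above are their statements (ia)–(ic), (iia)–(iic) and (iiia)–(iiic), with $l=1$.

Each item determines $\omega$, and hence $k$. This gives all the equivalences and converses, with "the minimum period is no less than $\tilde\tau$" improved to equality.

Their remaining condition (iiid) says that $L_s\cap L_{s_n}\ne\emptyset$ for some $s$ and some $s_n\to s$ with $s_n>s$. For the sections in (d), this holds if and only if $\omega=0$, that is, exactly in case (iii).

## 4. What the spectrum alone implies

### A counterexample

Let $\mathbb X$ be the open unit disc. Let $m_s$ be the uniform distribution on the radius $R_s=\{re^{is}:0<r<1\}$. The origin stays fixed. Every other point rotates at unit speed, and its modulus is resampled uniformly at the times of a rate-one Poisson process. Thus
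$$P_t(x,\cdot)=e^{-t}\delta_{e^{it}x}+(1-e^{-t})\,m_{s+t},\qquad x\in R_s .$$
This semigroup is stochastically continuous, and $m$ is a periodic measure with least period $2\pi$. It is PS-mixing, because
$$P_{2\pi n}f=e^{-2\pi n}f+(1-e^{-2\pi n})\,m_s(f)\quad\text{on }R_s .$$
Let $\mu$ be its mean. By Theorem 1, the imaginary eigenvalues of $\mathcal L$ are $i\mathbb Z$, and all are simple.

*Supports need not be disjoint.* The topological support of every $m_s$ contains the origin. So the last sentence of [FZ, Theorem 4.6] and the implication (iiid)⇒(iii) fail for topological supports. The argument given there proves mutual singularity, which (d) strengthens.

*The spectrum does not force PS-ergodicity.* Theorem 5.6(i) of [FZ] asserts that if $\Sigma=\Gamma$ and these eigenvalues are simple, then $\rho$ is PS-ergodic with least period $\tau$. But $\mathcal L$ depends on $\rho$ only through its mean.

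The periodic measure $\rho_s=\frac12(m_s+\mu)$ has mean $\mu$, so it satisfies the hypothesis with $\tau=2\pi$. It is not PS-ergodic, since $R_s$ is $P_{2\pi}$-invariant and $\rho_s(R_s)=\frac12$. The constant family $\rho_s=\mu$ also satisfies the hypothesis, and it has no least period.

### The corrected statement

The proof in [FZ] glues together functions defined on different sections, which presupposes that the sections are disjoint. We show that this is exactly the missing hypothesis.

Put $\mathbb T=\mathbb R/p\mathbb Z$. Call $\rho$ *$p$-separated* if there is a Borel set $S\subset\mathbb T\times\mathbb X$ with pairwise disjoint slices $S_s$ such that $\rho_s(S_s)=1$ for a.e. $s$.

For example, a $p$-periodic measure is $p$-separated if its supports are pairwise disjoint for $0\le s<p$. The set $\{(s,x):x\in\operatorname{supp}\rho_s\}$ is Borel, since its complement is the union of the sets $\{s:\rho_s(G)=0\}\times G$ over a countable base of open sets $G$.

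**Theorem 4.** *Let $\rho$ be any $\tau$-periodic measure, with mean $\mu$. Let $p=\tau/k$ for an integer $k\ge1$, and put $\omega=2\pi/p$. Suppose that $\Sigma\cap\Gamma=\omega\mathbb Z$ and that these eigenvalues are simple.*

*Then there are a PS-ergodic $\tau$-periodic measure $\sigma$, with mean $\mu$ and least period $p$, and a probability measure $\kappa$ on $\mathbb T$, such that*
$$\rho_s=\int_{\mathbb T}\sigma_{s+u}\,\kappa(du)\qquad\text{for all }s.\tag{3}$$
*Moreover, the following are equivalent:*

1. *$\rho$ is PS-ergodic;*
2. *$\kappa$ is a point mass;*
3. *$\rho$ is $p$-separated.*

The spectral hypothesis covers both parts of [FZ, Theorem 5.6]. By Theorem 1(b) and (d), the conclusions of that theorem therefore always hold for $\sigma$, including the formulas for eigenfunctions and sections. They hold for $\rho$ exactly when $\rho$ is $p$-separated.

The construction of $\sigma$ below is the Markov analogue of the classical representation of a flow with a nonzero eigenvalue as a suspension with constant roof.

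*Proof.* **Construction of $\sigma$.** Let $\varphi$ span $E_\omega$. We have $|\varphi|\le P_t|\varphi|$, and the two sides have the same integral. So $|\varphi|\in E_0=\mathbb C1$. After normalising, $\varphi=e^{i\omega\theta}$ for a Borel map $\theta:\mathbb X\to\mathbb T$.

By Lemma 3, $\theta(X_t)=\theta(X_0)+t$ a.s. for each $t$. Hence $\theta$ is uniformly distributed under $\mu$, and $\varphi^n$ spans $E_{n\omega}$ for every $n\in\mathbb Z$.

Let $\nu_s=\mu(\,\cdot\mid\theta=s)$ be a regular conditional distribution. For each $t\geq 0$ we have $\nu_sP_t=\nu_{s+t}$ for a.e. $s$, since both sides are the conditional law of $X_t$ given $\theta(X_0)=s$. By Fubini's theorem, there is an $a$ such that $\nu_aP_p=\nu_a$ and $\nu_aP_t=\nu_{a+t}$ for a.e. $t\geq 0$.

Then $\sigma_{a+t}=\nu_aP_t$ defines a $p$-periodic measure with $\sigma_s=\nu_s$ for a.e. $s$. Its mean is $\mu$, and
$$\theta=s\quad\sigma_s\text{-a.e., for a.e. }s.\tag{4}$$
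In particular, its least period is $p$.

**PS-ergodicity of $\sigma$.** Suppose that $P_\tau1_B=1_B$ $\sigma_r$-a.e. and that $b=\sigma_r(B)>0$. Then $\sigma_r(\,\cdot\mid B)$ is $P_\tau$-invariant. So $\sigma'_{r+t}=\sigma_r(\,\cdot\mid B)P_t$ defines a $\tau$-periodic measure with $\sigma'_s\le\sigma_s/b$ for all $s$.

The mean of $\sigma'$ is invariant and has a bounded density $h$ with respect to $\mu$. Invariance gives $\langle P_th,h\rangle=\|h\|^2$. By (1), $h\in E_0$, so $h=1$.

Also $\sigma'$ inherits (4), so $\sigma'_s(\varphi^n)=\sigma_s(\varphi^n)$ for all $n$ and a.e. $s$. Lemma 2 gives $\sigma'=\sigma$, and hence $b=1$.

**The representation (3).** By (2), there are constants $c_n$ with $\rho_s(\varphi^n)=c_ne^{in\omega s}$ for a.e. $s$. Fix a time $r$ at which this holds for all $n$, and let $\kappa$ be the law of $\theta-r$ under $\rho_r$. Then $c_n=\int e^{in\omega u}\kappa(du)$.

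The right side of (3) is a periodic measure with mean $\mu$. By (4), it gives $\varphi^n$ the integral $c_ne^{in\omega s}$ for a.e. $s$. Lemma 2 proves (3).

**The equivalences.** If $\kappa=\delta_u$, then $\rho$ is a time shift of $\sigma$. So it is PS-ergodic, and it is $p$-separated by the sets $S_s=\{\theta=s+u\}$.

If $\rho$ is PS-ergodic, then $\varphi$ is $\rho_s$-a.e. constant for a.e. $s$. So $|c_1|=1$, and $\kappa$ is a point mass.

If $\rho$ is $p$-separated, then (3) gives $\sigma_{s+u}(S_s)=1$ for $(ds\otimes\kappa)$-a.e. $(s,u)$. By Fubini's theorem, there is a $v$ with $\sigma_v(S_{v-u})=1$ for $\kappa$-a.e. $u$. The slices are disjoint, so at most one $u\in\mathbb T$ has this property. Hence $\kappa$ is a point mass. ∎
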